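# A short proof of the characterization of periodic and antiperiodic spectra of non-self-adjoint Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makin characterized the characteristic determinants and the periodic and antiperiodic spectra of Dirac operators with complex $L^2$ potentials. We give a self-contained proof that uses no inverse spectral theory. At the integers, the leading term of the perturbation of the discriminant is a product of two Fourier coefficients. If one component of the potential is concentrated on a short interval, the remaining terms are small even for large data, and Schauder's fixed point theorem produces the potential. The proof also controls the support and the norm of the potential.

## 1. Results

Consider the Dirac system on $[0,\pi]$,

$$
By'+Vy=\lambda y,\qquad 
B=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad 
V=\begin{pmatrix}p&q\\q&-p\end{pmatrix},
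$$

with complex-valued $p,q\in L^2(0,\pi)$. The boundary condition is $y(\pi)=(-1)^\theta y(0)$, where $\theta\in\{0,1\}$.

Let $E(x,\lambda)$ be the fundamental matrix with $E(0,\lambda)=I$. The discriminant and the characteristic determinant are

$$
\chi(\lambda)=\tfrac12\operatorname{tr}E(\pi,\lambda),\qquad \Delta(\lambda)=\chi(\lambda)-(-1)^\theta .
$$

The spectrum consists of the zeros of $\Delta$, counted with multiplicity.

Let $PW_\pi$ be the space of entire functions of exponential type at most $\pi$ that are square integrable on $\mathbb R$, and put

$$
\mathcal A=\Big\{f\in PW_\pi:\ \sum_{n\in\mathbb Z}|f(n)|<\infty\Big\}.
$$

The following are Theorems 3.1 and 3.2 in the arXiv version of [1].

**Theorem 1 (Makin).** *A function is the characteristic determinant of such a problem if and only if it equals $\cos\pi\lambda-(-1)^\theta+f(\lambda)$ with $f\in\mathcal A$.*

**Theorem 2 (Makin).** *A multiset is the spectrum of such a problem if and only if it can be listed as*

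$$
\lambda_{n,j}=2n+\theta+\varepsilon_{n,j}\qquad(n\in\mathbb Z,\ j=1,2),
$$

*where $(\varepsilon_{n,j})\in\ell^2$ and*

$$
\sum_{k\in\mathbb Z}|\gamma_k|<\infty,\qquad 
\gamma_k=\sum_{n\in\mathbb Z}\frac{\varepsilon_{n,1}+\varepsilon_{n,2}}{2n-2k-1}.
$$

### Previous work

Misyura [4] treated the self-adjoint case, and Sansuc and Tkachenko [5] treated non-self-adjoint Hill operators. Tkachenko [6, 7] developed the inverse theory for non-self-adjoint periodic Dirac operators. He also proved that $\sum|f(n)|<\infty$ is necessary for skew-symmetric potentials. After [1], Makin considered general two-point boundary conditions [2, 3].

The only method I know for Theorem 1 is that of [1]. It constructs auxiliary Dirichlet data and interpolates them using a sine-type function. A half-plane argument and a Riesz basis theorem then show that a family of Gelfand–Levitan equations is uniquely solvable. The potential itself comes from Tkachenko's inverse theorem [7, Theorem 5.1]. The proof of Theorem 2 in [1] also uses the eigenvalue asymptotics of Djakov and Mityagin [8] and an $L^2$ estimate from [5].

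### What is new

We prove both theorems in full without any of these tools. Both directions of Theorem 1 come from one estimate for the Picard series (Lemma 1). Apart from elementary Fourier and complex analysis, we use two textbook results.

* **Schauder–Tychonoff theorem** [9]. A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.
* **Paley–Wiener theorem.** Write $\hat v(\lambda)=\int v(x)e^{-2\pi i\lambda x}\,dx$. Then $PW_\pi$ consists exactly of the functions $e^{i\pi\lambda}\hat F(\lambda)$ with $F\in L^2(0,1)$. In particular, $f\mapsto(f(n))_{n\in\mathbb Z}$ is a bijection of $PW_\pi$ onto $\ell^2$.

The same proof gives the following supplement, which appears to be new.

**Theorem 3.** *Let $f\in\mathcal A$, $M=\sum|f(n)|$ and $0<\delta\le\pi$. The potential in Theorem 1 can be chosen so that $q+ip=0$ on $(\delta,\pi)$ and*

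$$
\|p\|_2^2+\|q\|_2^2\le C\,M\,(M+\delta^{-1/2}),
$$

*where $C$ is an absolute constant.*

The argument is a nonlinear version of M. Riesz's observation that every absolutely convergent Fourier series is a convolution of two $L^2$ functions. Using a factor that resembles an approximate identity recalls Cohen's factorization theorem [10]. The block norm in Section 3 is a Wiener amalgam norm, and (5) is an inequality of Plancherel–Pólya type. In Section 5, the logarithmic expansion at the odd integers follows [1], while a sampling argument replaces the type and $L^2$ estimates made there.

## 2. The discriminant as a series

For $0<x<1$ put

$$
a(x)=\pi\,(q-ip)(\pi x),\qquad b(x)=\pi\,(q+ip)(\pi x).
$$

Then $(a,b)$ ranges over all pairs of functions in $L^2(0,1)$. The substitution

$$
u_1(x)=e^{-i\pi\lambda x}(y_1+iy_2)(\pi x),\qquad u_2(x)=e^{i\pi\lambda x}(y_1-iy_2)(\pi x)
$$

turns the Dirac system into

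$$
u_1'=a(x)e^{-2\pi i\lambda x}u_2,\qquad u_2'=b(x)e^{2\pi i\lambda x}u_1 .
$$

If $U$ is the transfer matrix of this system from $0$ to $1$, then $2\chi=e^{i\pi\lambda}U_{11}+e^{-i\pi\lambda}U_{22}$.

By Picard iteration, each of $U_{11}-1$ and $U_{22}-1$ is the sum over $k\ge1$ of the integrals

$$
\int\prod_{j=1}^k b(t_j)\,a(x_j)\,e^{-2\pi i\lambda(x_j-t_j)}\,dx\,dt. \tag{1}
$$

The domain of integration is

* $0<t_1<x_1<\dots<t_k<x_k<1$ for $U_{11}$;
* $0<x_k<t_1<x_1<\dots<x_{k-1}<t_k<1$ for $U_{22}$.

Let $\tilde a$ be the $1$-periodic extension of $a$. In the integrals for $U_{22}$, shift $x_k$ into $(1,1+t_1)$. This changes the prefactor $e^{-i\pi\lambda}$ into $e^{i\pi\lambda}$. The two domains now fit together into

$$
0<t_1<\dots<t_k<1,\qquad t_j<x_j<t_{j+1},\qquad\text{where } t_{k+1}:=t_1+1 .
$$

Hence $2\chi(\lambda)=2\cos\pi\lambda+e^{i\pi\lambda}\sum_{k\ge1}T_k(\lambda)$, where

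$$
T_k(\lambda)=\int_{0<t_1<\dots<t_k<1}\ \prod_{j=1}^k b(t_j)\,e^{2\pi i\lambda t_j}\,\hat a_j(\lambda)\,dt,
\qquad a_j=\tilde a\,\mathbf 1_{(t_j,t_{j+1})}. \tag{2}
$$

On the combined domain, $\tau=\sum_j(x_j-t_j)$ lies in $(0,1)$. Using $\tau$ in place of $x_k$ as a variable of integration, we see that $T_k=\hat F_k$ with $F_k\in L^1(0,1)$ and

$$
\|F_k\|_1\le(\|a\|_1\|b\|_1)^k/k!\,. \tag{3}
$$

For integer $n$, periodicity gives $T_1(n)=\hat a(n)\hat b(-n)$. Put $F=\sum_k F_k\in L^1(0,1)$ and $R_n(a,b)=\sum_{k\ge2}T_k(n)$. We have shown that

$$
2\chi(\lambda)=2\cos\pi\lambda+e^{i\pi\lambda}\hat F(\lambda),\qquad 
\hat F(n)=\hat a(n)\,\hat b(-n)+R_n(a,b). \tag{4}
$$

*Each $R_n$ is weakly sequentially continuous on $L^2\times L^2$.* Indeed, along a weakly convergent sequence of pairs $(a,b)$, the products $\prod_j b(t_j)a(x_j)$ are bounded in $L^2((0,1)^{2k})$. Testing against product functions shows that they converge weakly to the corresponding product for the limit pair. So each integral (1) converges, and by (3) we may pass to the limit in the sum over $k$.

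## 3. Two lemmas

Fix an integer $N\ge1$ and split $\mathbb Z$ into the blocks $J_l=\{n: lN\le n<(l+1)N\}$. For a sequence $z=(z_n)_{n\in\mathbb Z}$ put

$$
\rho_l(z)=\Big(\sum_{n\in J_l}|z_n|^2\Big)^{1/2},\qquad \|z\|_{[N]}=\sum_{l\in\mathbb Z}\rho_l(z).
$$

Then $\|z\|_{[N]}\le\|z\|_{\ell^1}$, with equality when $N=1$.

**Lemma 1 (the remainder).** *If $a,b\in L^2(0,1)$ and $b$ vanishes outside $[0,1/N]$, then*

$$
\|R(a,b)\|_{[N]}\le e^{2\pi}\sum_{k\ge2}N^{-(k-1)/2}\,\frac{(\|a\|_2\|b\|_1)^k}{k!}.
$$

*Proof.* We first show that every $v\in L^2(0,1/N)$ satisfies

$$
\Big(\sum_l\max_{n\in J_l}|\hat v(n)|^2\Big)^{1/2}\le e^{2\pi}N^{-1/2}\|v\|_2 . \tag{5}
$$

Put $v_s(x)=(Nx)^sv(x)$. Expanding $e^{-2\pi i(n-lN)x}$ in its power series gives

$$
\max_{n\in J_l}|\hat v(n)|\le\sum_{s\ge0}\frac{(2\pi)^s}{s!}\,|\hat v_s(lN)|.
$$

By Parseval's identity on $(0,1/N)$, we have $\sum_l|\hat v_s(lN)|^2=\|v_s\|_2^2/N\le\|v\|_2^2/N$. The triangle inequality in $\ell^2$ gives (5).

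Now let $k\ge2$. Only points with $t_k\le 1/N$ contribute to (2). At such a point, $a_1,\dots,a_{k-1}$ are supported in $[0,1/N]$, and $a_k$ is supported in an interval of length at most $1$. We estimate the factors as follows:

* for $\hat a_1$, use (5);
* for $1<j<k$, use $|\hat a_j(n)|\le N^{-1/2}\|a\|_2$;
* for $\hat a_k$, use $\sum_l\rho_l(\hat a_k)^2=\sum_n|\hat a_k(n)|^2\le\|a\|_2^2$.

By the Cauchy–Schwarz inequality in $l$,

$$
\|\hat a_1\cdots\hat a_k\|_{[N]}
\le(N^{-1/2}\|a\|_2)^{k-2}\sum_l\Big(\max_{J_l}|\hat a_1|\Big)\rho_l(\hat a_k)
\le e^{2\pi}N^{-(k-1)/2}\|a\|_2^k .
$$

The integral of $\prod_j|b(t_j)|$ over the simplex in (2) is $\|b\|_1^k/k!$. Apply Minkowski's integral inequality to (2) and sum over $k$. ∎

The next lemma prescribes the main term in (4). Its bound on $\|a\|_2\|b\|_1$ has a constant independent of $N$, so the factor $N^{-1/2}$ in Lemma 1 is a net gain.

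**Lemma 2 (factorization).** *To each $z$ with $\|z\|_{[N]}<\infty$ one can assign functions $a=a_z$ and $b=b_z$ in $L^2(0,1)$ such that $b$ vanishes outside $[0,1/N]$,*

$$
\hat a(n)\,\hat b(-n)=z_n\qquad(n\in\mathbb Z),
$$

*and*

$$
\|a\|_2^2\le25\|z\|_{[N]},\qquad \|b\|_1^2\le\|z\|_{[N]},\qquad \|b\|_2^2\le N\|z\|_{[N]} .
$$

*On $\|\cdot\|_{[N]}$-bounded sets, the map $z\mapsto(a_z,b_z)$ is continuous from coordinatewise convergence to weak convergence.*

*Proof.* Write $\rho_l=\rho_l(z)$ and define

$$
\psi(t)=(1-2|t|)_+\sum_l\sqrt{\rho_l}\,e^{-2\pi ilt},\qquad b(x)=N\psi(Nx-\tfrac12).
$$

The series converges in $L^2(-\frac12,\frac12)$, and $\|\psi\|_1^2\le\|\psi\|_2^2\le\sum\rho_l$. This gives the support of $b$ and both bounds on $b$.

The tent function $(1-2|t|)_+$ has Fourier transform

$$
\Phi(\xi)=\frac12\Big(\frac{\sin(\pi\xi/2)}{\pi\xi/2}\Big)^2 .
$$

It is nonnegative on $\mathbb R$, and $\Phi\ge2/\pi^2>1/5$ on $[0,1]$. Since

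$$
\hat b(-n)=e^{i\pi n/N}\sum_l\sqrt{\rho_l}\;\Phi(n/N-l),
$$

we get $|\hat b(-n)|\ge\sqrt{\rho_l}/5$ for $n\in J_l$.

Define $a$ by $\hat a(n)=z_n/\hat b(-n)$ if $z_n\neq0$, and $\hat a(n)=0$ otherwise. Then $\sum_{n\in J_l}|\hat a(n)|^2\le25\rho_l$, which gives the bound on $a$.

Finally, let $z^m\to z$ coordinatewise, with $\|z^m\|_{[N]}$ bounded. Then $(\sqrt{\rho_l(z^m)})_l\to(\sqrt{\rho_l(z)})_l$ weakly in $\ell^2$, so $b_{z^m}\to b_z$ weakly. It follows that $\hat a_{z^m}(n)\to\hat a_z(n)$ whenever $z_n\ne0$. The same holds when $z_n=0$, because $|\hat a_{z^m}(n)|\le5|z^m_n|^{1/2}$. The functions $a_{z^m}$ are bounded in $L^2$, so they converge weakly to $a_z$. ∎

## 4. Proof of Theorems 1 and 3

We must show that $\chi-\cos\pi\lambda$ ranges exactly over $\mathcal A$.

**Necessity.** Lemma 1 with $N=1$ applies to every potential and gives $R(a,b)\in\ell^1$. By (4) and the Cauchy–Schwarz inequality, $\sum|\hat F(n)|<\infty$. In particular $F\in L^2(0,1)$, and so $\chi-\cos\pi\lambda\in\mathcal A$.

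**Sufficiency.** Given $f\in\mathcal A$, put $g_n=2(-1)^nf(n)$ and $G=\|g\|_{\ell^1}$. Choose an integer $N\ge1$ with $\sqrt N\ge100e^{2\pi}G$, and set

$$
K=\{z:\|z\|_{[N]}\le2G\},\qquad \Psi(z)=g-R(a_z,b_z).
$$

Give $\mathbb C^{\mathbb Z}$ the product topology, which is locally convex and metrizable. The set $K$ is convex. By Fatou's lemma it is a closed subset of a product of closed discs, so it is compact. The map $\Psi$ is continuous on $K$, by Lemma 2 and the weak sequential continuity of each $R_n$.

For $z\in K$, Lemma 2 gives $\|a_z\|_2\|b_z\|_1\le10G\le\sqrt N$. Lemma 1 then gives

$$
\|R(a_z,b_z)\|_{[N]}\le e^{2\pi}\,\frac{(10G)^2}{\sqrt N}\sum_{k\ge2}\frac1{k!}\le G .
$$

Since $\|g\|_{[N]}\le G$, the map $\Psi$ sends $K$ into $K$. It therefore has a fixed point $z$.

For the potential $(a_z,b_z)$, formula (4) gives

$$
\hat F(n)=z_n+R_n(a_z,b_z)=g_n .
$$

Thus $\chi-\cos\pi\lambda$ and $f$ agree on $\mathbb Z$. Both belong to $PW_\pi$, so they are equal. This proves Theorem 1. ∎

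**Proof of Theorem 3.** If $f=0$, take $V=0$. Otherwise use the least $N$ with $\sqrt N\ge100e^{2\pi}G$ and $N\ge\pi/\delta$, where $G=2M$. Then $q+ip$ vanishes on $(\delta,\pi)$, and Lemma 2 gives

$$
\|a\|_2\|b\|_2\le10G\sqrt N\le CM(M+\delta^{-1/2}).
$$

By (2), replacing $(a,b)$ with $(ca,b/c)$ does not change $\chi$. Choose $c>0$ to make the two norms equal. Then

$$
\|p\|_2^2+\|q\|_2^2=\frac{\|a\|_2^2+\|b\|_2^2}{2\pi}=\frac{\|a\|_2\|b\|_2}{\pi}. \qquad ∎
$$

## 5. Proof of Theorem 2

By Theorem 1, the map $\Delta(\lambda)\mapsto-\Delta(\lambda+1)$ is a bijection from the antiperiodic determinants onto the periodic ones. It shifts the zeros by $-1$, so we may assume $\theta=0$. Put

$$
\Delta_0(\lambda)=\cos\pi\lambda-1=-2\sin^2(\pi\lambda/2),\qquad 
\Omega_r=\{\lambda:\operatorname{dist}(\lambda,2\mathbb Z)\ge r\}.
$$

We must describe the zeros of the functions $\Delta_0+f$ with $f\in\mathcal A$.

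We use two elementary facts.

* For each $r>0$ we have $|\Delta_0(\lambda)|\asymp e^{\pi|\operatorname{Im}\lambda|}$ on $\Omega_r$. The circles $C_m=\{|\lambda|=m+\frac12\}$ lie in $\Omega_{1/2}$, and $|\sin\pi\lambda|\asymp e^{\pi|\operatorname{Im}\lambda|}$ on them, uniformly in $m\in\mathbb N$.
* If $f=e^{i\pi\lambda}\hat F\in PW_\pi$, then $f'\in PW_\pi$ and $f(\lambda)=o(e^{\pi|\operatorname{Im}\lambda|})$ as $|\lambda|\to\infty$. For the latter, approximate $F$ in $L^1$ by smooth functions and integrate by parts.

### The product with prescribed zeros

For any $\varepsilon=(\varepsilon_{n,j})\in\ell^2$, set

$$
\alpha_{n,j}(\lambda)=\frac{\varepsilon_{n,j}}{2n-\lambda},\qquad 
P(\lambda)=\Delta_0(\lambda)\prod_{n,j}\bigl(1+\alpha_{n,j}(\lambda)\bigr).
$$

By the Cauchy–Schwarz inequality, the tails of the product converge absolutely and uniformly on bounded sets. The double zeros of $\Delta_0$ cancel the denominators. So $P$ is entire, and its zeros are exactly the points $2n+\varepsilon_{n,j}$, with multiplicity.

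**Lemma 3.**

(i) *$P/\Delta_0\to1$ as $\lambda\to\infty$ in $\Omega_{1/2}$.*

(ii) *$\sum_{m\in\mathbb Z}|P(m)-\Delta_0(m)|<\infty$ if and only if $\sum_k|\gamma_k|<\infty$.*

*Proof.* (i) On $\Omega_{1/2}$, Cauchy–Schwarz gives $\sum_{n,j}|\alpha_{n,j}(\lambda)|\le C\|\varepsilon\|_{\ell^2}$. Each term tends to $0$ as $\lambda\to\infty$, and the same bound applies to the tails of $\varepsilon$. So the whole sum tends to $0$, which proves (i).

(ii) At the even integers, $\Delta_0(2k)=0$ and

$$
P(2k)=-\frac{\pi^2}{2}\,\varepsilon_{k,1}\varepsilon_{k,2}\prod_{n\ne k}\prod_{j}\bigl(1+\alpha_{n,j}(2k)\bigr).
$$

The last product is bounded by $\exp(C\|\varepsilon\|_{\ell^2})$. Hence $\sum_k|P(2k)|$ is always finite.

At the odd integers, use $|\log(1+\alpha)-\alpha|\le|\alpha|^2$ for $|\alpha|\le\frac12$. For large $|k|$ this gives

$$
P(2k+1)-\Delta_0(2k+1)=-2\bigl(e^{\gamma_k+\eta_k}-1\bigr),\qquad 
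|\eta_k|\le\sum_{n,j}\frac{|\varepsilon_{n,j}|^2}{(2n-2k-1)^2}.
$$

Summing over $k$ first shows that $\sum|\eta_k|<\infty$. Also $\gamma_k\to0$, by the proof of (i). Therefore $|e^{\gamma_k+\eta_k}-1|\asymp|\gamma_k+\eta_k|$ for large $|k|$, and (ii) follows. ∎

### Sufficiency

Suppose that $\varepsilon\in\ell^2$ and $\sum|\gamma_k|<\infty$. By Lemma 3(ii), some $f\in\mathcal A$ agrees with $P-\Delta_0$ on $\mathbb Z$. The function

$$
\frac{P(\lambda)-\Delta_0(\lambda)-f(\lambda)}{\sin\pi\lambda}
$$

is entire. By Lemma 3(i) and the two facts above, it tends to $0$ uniformly on $C_m$ as $m\to\infty$. By the maximum principle it vanishes identically. So $P=\Delta_0+f$ is a characteristic determinant by Theorem 1, and it has the prescribed zeros.

### Necessity

Let $\Delta=\Delta_0+f$ with $f\in\mathcal A$. For every $r>0$, we have $\Delta/\Delta_0\to1$ as $\lambda\to\infty$ in $\Omega_r$.

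Take $m$ large. By Rouché's theorem, $\Delta$ has $2(2m+1)$ zeros in $|\lambda|<2m+1$ and two zeros in each disc $|\lambda-2n|<\frac12$ with $|n|>m$. It has no other zeros. We may therefore list the zeros as $2n+\varepsilon_{n,j}$. Since $r$ is arbitrary, $\varepsilon_{n,j}\to0$ as $|n|\to\infty$.

Each $w=\varepsilon_{n,j}$ satisfies $1-\cos\pi w=f(2n+w)$. As $f''$ tends to $0$ at infinity in horizontal strips, Taylor's formula gives

$$
\bigl(\tfrac{\pi^2}{2}+o(1)\bigr)w^2=f(2n)+f'(2n)\,w\qquad(|n|\to\infty).
$$

Using $|f'(2n)w|\le|f'(2n)|^2+|w|^2$ and $\pi^2/2>2$, we get

$$
|\varepsilon_{n,j}|^2\le|f(2n)|+|f'(2n)|^2
$$

for large $|n|$. The right side is summable, because $f\in\mathcal A$ and $f'\in PW_\pi$. Thus $\varepsilon\in\ell^2$.

Form the product $P$ for this $\varepsilon$. The quotient $\Delta/P$ is entire and tends to $1$ uniformly on $C_m$ as $m\to\infty$, so $\Delta=P$. Hence $P-\Delta_0=f$ is absolutely summable over $\mathbb Z$, and Lemma 3(ii) gives $\sum|\gamma_k|<\infty$. This proves Theorem 2. ∎
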